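\documentclass[11pt, leqno]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}[section]
\newtheorem{LEM}[THM]{\textbf{Lemma}}
\newtheorem{CON}[THM]{\textbf{Conjecture}}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\mis}{mis}

\begin{document}
\title{On the Chromatic Index of Multigraphs\\ of Linear Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Let $G$ be a multigraph with $n$ vertices, maximum multiplicity $r$ and maximum degree $\Delta$. The Multigraph Overfull Conjecture predicts that if $\Delta>rn/3$, then only an overfull subgraph can prevent $\chi'(G)=\Delta$. For large simple graphs this criterion is now known to hold down to about $n/4$ and to fail below that. We prove three results that reach every linear density or every order. None of them assumes that $n$ is large.

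(1) For every $\ve>0$ there is a constant $C$ such that if $\Delta\ge \ve rn$, then $\chi'(G)=\Delta$ unless some subgraph is within $C$ edges of being overfull. A regular multigraph of this density and of even order, whose nontrivial odd cuts all have at least $\Delta+C$ edges, has a 1-factorization unless its underlying simple graph is the Petersen graph.

(2) For every fixed $\ve>0$, the chromatic index of multigraphs with $\Delta\ge\ve rn$ can be computed in polynomial time.

(3) The Multigraph 1-Factorization Conjecture of Plantholt and Tipnis has at most finitely many counterexamples. So does the Multigraph Overfull Conjecture for even $n$ and minimum degree at least $r(n/2+1)$.

\section{Introduction}

Throughout, a \emph{graph} is finite and loopless and may have parallel edges. We say \emph{simple graph} when parallel edges are excluded. We write $\delta(G)$, $\Delta(G)$ and $\mu(G)$ for the minimum degree, maximum degree and maximum multiplicity of $G$, and $e(X)$ for the number of edges with both ends in $X\subseteq V(G)$. The \emph{chromatic index} $\chi'(G)$ is the least number of matchings that partition $E(G)$. A \emph{1-factorization} is a partition of $E(G)$ into perfect matchings.

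Gupta~\cite{Gupta} and Vizing~\cite{Vizing} showed that $\Delta(G)\le\chi'(G)\le\Delta(G)+\mu(G)$, and Holyer~\cite{Holyer} showed that computing $\chi'(G)$ is NP-hard. A matching has at most $(|X|-1)/2$ edges inside a set $X$ of odd size. Hence $\chi'(G)$ is at least the \emph{fractional chromatic index}
$$
\chi_f'(G)=\max\Big\{\Delta(G),\ \max_{|X|\ge 3\text{ odd}}\frac{2e(X)}{|X|-1}\Big\}.
$$
An odd set $X$ with $e(X)>\Delta(G)(|X|-1)/2$, or the subgraph it induces, is called \emph{overfull}. The following conjecture is due to Chetwynd and Hilton~\cite{CH} for simple graphs, and to Stiebitz, Scheide, Toft and Favrholdt~\cite{SSTF} in general.

\begin{CON}[Multigraph Overfull Conjecture]\label{con:overfull}
If a graph $G$ of order $n$ has $\Delta(G)>\mu(G)n/3$ and no overfull subgraph, then $\chi'(G)=\Delta(G)$.
\end{CON}

Its best known special case was posed by Plantholt and Tipnis~\cite{PT01}.

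\begin{CON}[Multigraph 1-Factorization Conjecture]\label{con:factor}
Every $k$-regular graph $G$ of even order $n$ with $k\ge\mu(G)(2\lceil n/4\rceil-1)$ has a 1-factorization.
\end{CON}

Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} proved Conjecture~\ref{con:factor} for large simple graphs, and Vaughan~\cite{Vaughan} proved it asymptotically for bounded multiplicity. Plantholt and Shan obtained the following for all multiplicities.

\begin{THM}[\cite{PS}]\label{thm:PS}
Let $0<\ve<1$, and let $G$ have sufficiently large even order $n$ and maximum multiplicity $r$. Then $\chi'(G)=\lceil\chi_f'(G)\rceil$ if $\delta(G)\ge r(n/2+18)$ and $G$ is regular or has an overfull subgraph, and also if $\delta(G)\ge(1+\ve)rn/2$.
\end{THM}

Chen, McDonald and Shan~\cite{CMS} proved Conjecture~\ref{con:overfull} for large simple graphs with $\Delta(G)\ge(1+\ve)n/2$. Chen, Folz and Shan then found the exact threshold.

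\begin{THM}[\cite{CFS}]\label{thm:CFS}
Let $G$ be a simple graph of sufficiently large order $n$ with no overfull subgraph. Then $\chi'(G)=\Delta(G)$ if $\Delta(G)\ge2\lfloor(n-1)/8\rfloor$, or if $G$ is regular and $\Delta(G)\ge 2\lfloor n/10\rfloor$. Both bounds are best possible.
\end{THM}

In particular, $\chi'$ can be computed in polynomial time in that range. Another version of~\cite{CFS} also treats multigraphs; we have consulted only the version on simple graphs.

Theorem~\ref{thm:CFS} leaves two questions. What happens below the threshold, where the overfull criterion is false? And what happens when the multiplicity is large but the order is not? We first show that at every linear density the criterion is correct up to an additive constant.

\begin{THM}\label{thm:near}
For every $\ve>0$ there is a constant $C$ such that the following holds. Let $G$ be a graph of order $n$ and let $k\ge\max\{\Delta(G),\ve\mu(G)n\}$ be an integer. If $e(X)\le k(|X|-1)/2-C$ for every odd set $X$ with $|X|\ge3$, then $\chi'(G)\le k$.
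\end{THM}

For regular graphs we prove a version that allows the complement of a vertex to be full. In a graph of even order, an edge cut is \emph{odd} if its sides have odd size, and \emph{nontrivial} if each side has at least three vertices.

\begin{THM}\label{thm:regular}
For every $\ve>0$ there is a constant $C$ such that the following holds. Let $G$ be a $k$-regular graph of even order $n$ with $k\ge\ve\mu(G)n$. If every nontrivial odd cut has at least $k+C$ edges, then $G$ has a 1-factorization, unless its underlying simple graph is the Petersen graph.
\end{THM}

By Theorem~\ref{thm:CFS}, one cannot take $C=0$ in these theorems when $\ve$ is small. The Petersen graph with every edge repeated an odd number of times shows that the exception is needed. Since the error is only a constant, the chromatic index can still be determined exactly.

\begin{THM}\label{thm:algorithm}
For every fixed $\ve>0$, there is a polynomial-time algorithm that computes $\chi'(G)$ for all graphs $G$ with $\Delta(G)\ge\ve\mu(G)|V(G)|$.
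\end{THM}

As far as we know, Theorems~\ref{thm:near}--\ref{thm:algorithm} are new even for simple graphs. Our last result improves every part of Theorem~\ref{thm:PS}. It lowers the degree bounds, to the conjectured value in the regular case, and it applies to all orders.

\begin{THM}\label{thm:all-orders}
There is a constant $k_0$ such that the following holds for every graph $G$ of even order $n$ with maximum multiplicity $r$ and $\Delta(G)\ge k_0$.
\begin{enumerate}[(a)]
\item If $G$ is $k$-regular with $k\ge r(2\lceil n/4\rceil-1)$, then $G$ has a 1-factorization.
\item If $\delta(G)\ge r(n/2+1)$, then $\chi'(G)=\lceil\chi_f'(G)\rceil$.
\end{enumerate}
\end{THM}

Only finitely many graphs satisfy one of these degree conditions and have $1\le\Delta(G)<k_0$. So Conjecture~\ref{con:factor} has at most finitely many counterexamples. We claim no priority for the case of large $n$ in Theorem~\ref{thm:all-orders}, which may overlap with the other version of~\cite{CFS}. We do not prove Conjecture~\ref{con:overfull} under its maximum degree condition alone, and our constants are not explicit.

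For bounded order, the proofs rest on Lov\'asz's theorem on the matching lattice. For large order, we split the graph into dense parts and replace these by parts of bounded size, keeping the same number of colors. A coloring of the small graph is then lifted back. Inside the dense parts we use a theorem of~\cite{CFS} on prescribed palettes, which we extend to multigraphs. The partition into dense parts is also adapted from~\cite{CFS}, and goes back to K\"uhn, Lo, Osthus and Staden~\cite{KLOS}. Merging vertices and later separating them is in the spirit of Hilton's amalgamations~\cite{Hilton}.

Section 2 collects the tools. Theorem~\ref{thm:regular} is proved in Section 3, Theorems~\ref{thm:near} and~\ref{thm:algorithm} in Section 4, and Theorem~\ref{thm:all-orders} in Section 5.

\section{Notation and preliminaries}

For $X\subseteq V(G)$, let $\overline X=V(G)\setminus X$, let $\partial(X)$ be the set of edges between $X$ and $\overline X$, and let $d(X)=|\partial(X)|$. The number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$. We write $[k]=\{1,\dots,k\}$. Several proofs consider a sequence of counterexamples. We suppress its index and pass to subsequences freely. The symbols $o$, $O$ and $\Omega$ then refer to this sequence, and are uniform over vertices and colors.

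A \emph{$k$-graph} is a $k$-regular graph of even order in which every odd cut has at least $k$ edges. The size of an odd cut in it has the parity of $k$, and the cut is \emph{tight} if its size is $k$. Contracting either side of a tight cut gives a $k$-graph. If both contractions have 1-factorizations, then so does the original graph. We identify a graph with its vector of multiplicities.

\begin{THM}[Edmonds~\cite{Edmonds}]\label{thm:Edmonds}
Every $k$-graph is a nonnegative real combination of its perfect matchings, with coefficients summing to $k$.
\end{THM}

Thus every edge of a $k$-graph lies in a perfect matching. An odd cut with more than $k$ edges meets some perfect matching in at least three edges. One with fewer than $3k$ edges meets some perfect matching in exactly one edge.

\begin{THM}[Lov\'asz~\cite{Lovasz}]\label{thm:Lovasz}
Let $H$ be a connected simple graph other than the Petersen graph. Suppose that every edge lies in a perfect matching, and that every nontrivial odd cut meets some perfect matching in more than one edge. Then every integer vector in the real span of the perfect matchings of $H$ is an integer combination of them.
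\end{THM}

The next statement is what Galvin's proof~\cite{Galvin} gives. (Direct each edge to the edges with a larger label at its end in $A$, and to those with a smaller label at its other end. This orientation is kernel-perfect and has out-degrees less than the list sizes.)

\begin{THM}[\cite{Galvin}]\label{thm:Galvin}
Let $H$ be a bipartite graph with a side $A$. Suppose that $H$ has a proper edge labeling in which the edges at each $v\in A$ have labels $0,\dots,d(v)-1$. If each edge at each $v\in A$ has a list of $d(v)$ colors, then $H$ has a proper edge coloring from these lists.
\end{THM}

\subsection{Prescribed palettes}

By a \emph{block} we mean a graph $H$ that is declared to be either \emph{ordinary}, or \emph{bipartite} with specified sides $A$ and $B$. Its \emph{size} $m$ is $|V(H)|$ or $\max\{|A|,|B|\}$, respectively. In an ordinary block, every pair $(u,v)$ is \emph{admissible}, including $u=v$, and an integer function on $V(H)$ is \emph{balanced} if its sum is even. In a bipartite block, the admissible pairs are those in $A\times B$, and a function is balanced if it has equal sums on $A$ and $B$.

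A simple block is \emph{$(b,L)$-connected} if every admissible pair is joined by at least $bm^{L-1}$ walks of length $L$. Here $0<b<1$ and $L\ge3$ is odd. In the bipartite case this forces $|A|,|B|\ge bm$. A \emph{palette system} for $H$ with color set $I$ consists of sets $P(v)\subseteq I$ with $|P(v)|=d_H(v)$, such that the indicator function of $\{v:c\in P(v)\}$ is balanced for each $c\in I$. It is \emph{realizable} if $H$ has a proper edge coloring that uses exactly the colors of $P(v)$ at each $v$.

\begin{THM}[Chen, Folz and Shan {\cite[Theorem 2.3]{CFS}}]\label{thm:palette}
For all $b$ and $L$ there are $\eta_0>0$ and $m_0$ such that the following holds. Let $H$ be a simple $(b,L)$-connected block of size $m\ge m_0$. A palette system for $H$ is realizable if $|I\setminus P(v)|\le\eta_0m$ for all $v$ and each color is absent from at most $\eta_0m$ palettes.
\end{THM}

We extend this to multigraphs by splitting them into simple graphs. The next lemma corrects the degrees of the parts.

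\begin{LEM}\label{lem:correct}
Fix $b$ and $L$, and let $m$ be large. Let $R^+$ and $R^-$ be simple blocks of size $m$ of the same kind, with the same vertices and sides. Suppose that, for either choice of the first graph, every admissible pair is joined by at least $bm^{L-1}$ walks of length $L$ that alternate between $R^+$ and $R^-$. Let $\phi$ be balanced with $|\phi(v)|\le m^{3/4}$ for all $v$. Then there are disjoint sets of pairs $F^\pm\subseteq E(R^\pm)$, of maximum degree $O(m^{4/5})$, with $d_{F^+}-d_{F^-}=\phi$.
\end{LEM}

\pf The positive and negative parts of $\phi$ have the same imbalance. Add to both a function that cancels it, spread evenly over one side in the bipartite case. This gives $\phi=\phi^+-\phi^-$, where $\phi^\pm$ are nonnegative, balanced and $O(m^{3/4})$. Split the units of $\phi^\pm$ into admissible pairs. For each pair in turn, choose an alternating walk between its vertices that starts in $R^\pm$. We require that its inner vertices are distinct from each other and from its ends, that none of them has already been an inner vertex $m^{4/5}$ times, and that it uses no pair used before.

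There are $O(m^{7/4})$ walks in all. So $O(m^{19/20})$ vertices are ever forbidden, and the used pairs have maximum degree $O(m^{4/5})$. Hence only $o(m^{L-1})$ walks are excluded at each step. Let $F^\pm$ consist of the pairs traversed as edges of $R^\pm$.
\qed

\medskip
A block $H$ of size $m$ is \emph{$(b,L,k)$-thick} if $\mu(H)\le k/(bm)$ and the pairs joined by at least $bk/m$ edges form a $(b,L)$-connected simple block. We call these pairs \emph{strong}.

\begin{LEM}\label{lem:palette}
For all $b$ and $L$ there are $\eta>0$ and $m_0$ such that the following holds. Let $H$ be a $(b,L,k)$-thick block of size $m\ge m_0$ with $\delta(H)\ge(1-\eta)k$. A palette system for $H$ with color set $[k]$ is realizable if each color is absent from at most $\eta m$ palettes.
\end{LEM}

\pf We decompose $H$ and $[k]$ into pairs $(H',I)$ with $d_{H'}(v)=|P(v)\cap I|$ for all $v$. The sets $P(v)\cap I$ then form a palette system for $H'$.

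First we halve repeatedly. After $j$ rounds, every multiplicity in $H'$ will be within $3$ of $2^{-j}$ times its value in $H$. The numbers $|I|$ and $|I\setminus P(v)|$ will be within $2m^{2/3}$ of $2^{-j}$ times their original values. We perform another round as long as $2^{-j}k\ge20m/b$, in which case strong pairs have multiplicity at least $17$ in $H'$.

Consider the polytope of all $y\in[0,1]^I$ whose sum over $I$, and over each $I\setminus P(v)$, is half the size of that set. A vertex of this polytope has at most $2m+1$ fractional coordinates. Rounding them at random gives $I=I_1\cup I_2$, which halves each of these sets with error at most $m^{2/3}$. Divide the edges of each pair equally between $H_1$ and $H_2$, placing an odd edge at random. By Hoeffding's inequality, we may assume that the balanced function $\phi(v)=|P(v)\cap I_1|-d_{H_1}(v)$ satisfies $|\phi(v)|\le3m^{2/3}$. Apply Lemma~\ref{lem:correct} with $R^+=R^-$ the graph of strong pairs. Move one edge into $H_1$ for each pair of $F^+$, and one edge out of $H_1$ for each pair of $F^-$. The degrees are now right, and each multiplicity was halved with error at most $3/2$. So the stated bounds persist.

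When the halving stops, each $(H',I)$ satisfies $\mu(H')\le h:=\lceil20/b^2\rceil+3$ and $|I\setminus P(v)|\le20\eta m/b+2m^{2/3}$. Also $|I|=O(m)$, and every strong pair is still adjacent. Let $s=2h$. Independently for each pair, put its edges into distinct random graphs among $H_1,\dots,H_s$. Put each color of $I$ into a random one of $I_1,\dots,I_s$. For $i<s$, let $R_i^+$ consist of the pairs adjacent in $H_{i+1}$ but not in $H_i$, and define $R_i^-$ the other way round. A strong pair lies in each of $H_i$, $R_i^+$ and $R_i^-$ with probability at least $1/(2s)$.

Fix an admissible pair, and count the walks of length $L$ between its vertices whose inner vertices are distinct from each other and from the ends. A pair of vertices meeting an end lies on $O(m^{L-2})$ of them, and any other pair lies on $O(m^{L-3})$. By the bounded differences inequality we may therefore assume the following, with $b'=b(2s)^{-L}/2$. Each $H_i$ is $(b',L)$-connected. Each $(R_i^+,R_i^-)$ satisfies the hypothesis of Lemma~\ref{lem:correct} with $b'$. Both $d_{H_i}(v)$ and $|P(v)\cap I_i|$ are within $m^{2/3}$ of $d_{H'}(v)/s$.

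For $i=1,\dots,s-1$ in turn, use Lemma~\ref{lem:correct} to correct the degrees of $H_i$ by exchanging edges with $H_{i+1}$. The graphs stay simple. Each exchange alters $o(m)$ pairs at each vertex, so it destroys only $o(m^{L-1})$ walks between any two vertices. At the end $H_s$ also has the right degrees. If $\eta$ is small, Theorem~\ref{thm:palette} with $(b'/2,L)$ applies to every $(H_i,I_i)$.
\qed

\subsection{Partition into blocks}

We need a notion of density that survives a few contractions. A $k$-regular graph $G$ of order $n$ is \emph{$\rho$-dense} if there is a set $W$ of at most $\rho$ vertices with $\mu(G-W)\le\rho k/n$. If $n>2\rho$ and $k>0$, then $G-W$ has an edge, so $n\le\rho k$.

\begin{LEM}\label{lem:partition}
Consider a sequence of $k$-regular graphs $G$ of order $n\to\infty$, with $k>0$ and with sets $W$ such that $|W|=O(1)$ and $\mu(G-W)\le\rho k/n$. Along a subsequence there are constants $q,b,L$, an involution $i\mapsto i^*$ of $[q]$, and partitions $V(G)=U\cup V_1\cup\dots\cup V_q$ such that:
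\begin{enumerate}[(i)]
\item $W\subseteq U$, $|U|=o(n)$, and $|V_i|=\Omega(n)$ for all $i$;
\item every vertex of $V_i$ has $(1-o(1))k$ edges to $V_{i^*}$;
\item the edges between $V_i$ and $V_{i^*}$ form a $(b,L,k)$-thick block, which is ordinary if $i=i^*$ and bipartite otherwise.
\end{enumerate}
\end{LEM}

\pf Take the bipartite double cover of $G$, with vertices $v^+$ and $v^-$, and let $\sigma$ exchange the two copies. Consider partitions of the cover into \emph{cells} $S$ with $|S|=\Omega(n)$ and $d(S)=o(kn)$. Since $k|S|-o(kn)\le(\rho k/n)|S|^2$, each cell has at least $(1-o(1))n/\rho$ vertices. So we may choose a subsequence and a partition with as many cells as possible. Then for each $\theta>0$ there is $t>0$ such that, eventually,
\begin{equation}\label{eq:nocut}
\text{every split of a cell into two sets of size at least $\theta n$ cuts at least $tkn$ edges.}
\end{equation}
For cells $S$ and $S'$, it follows that $\sigma S'$ contains either $o(n)$ vertices of $S$ or all but $o(n)$ of them. Thus $\sigma$ permutes the cells up to $o(n)$ vertices.

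Delete a $\sigma$-invariant set of $o(n)$ vertices so that $\sigma$ permutes the cells exactly. Include in it the copies of $W$, and all vertices that have more than a suitable $o(k)$ edges leaving their cell or going to copies of $W$. Each remaining vertex keeps $(1-o(1))k$ edges in its cell, and~\eqref{eq:nocut} persists with a smaller $t$. Call the cells $S_1,\dots,S_q$, put $S_{i^*}=\sigma S_i$, and let $V_i=\{v:v^+\in S_i\}$. Then (i) and (ii) hold.

For (iii), take $\theta=1/(4\rho)$ and a corresponding $t<1/10$. Let $A$ and $B$ be the sides of a cell, in either order. Call a pair heavy if its multiplicity is at least $tk/(8n)$. For $S\subseteq A$, let $T$ be the set of vertices of $B$ that form heavy pairs with at least $tn/(8\rho)$ vertices of $S$. A vertex of $B\setminus T$ has at most $tk/4$ edges to $S$. So $T=B$ if $|A\setminus S|<\theta n$. If instead $|S|,|A\setminus S|\ge\theta n$, then
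$$
tkn\le e(S,B\setminus T)+e(T,A\setminus S)\le k(|T|-|S|)+tkn/2+o(kn),
$$
and hence $|T|\ge|S|+tn/3$.

Every vertex $x$ lies in at least $\theta n$ heavy pairs of its cell. Start from their other ends and iterate the map $S\mapsto T$. After $3/t+2$ steps we obtain only whole sides. So for odd $L\ge3/t+3$, at least $(tn/(8\rho))^{L-1}$ heavy walks of length $L$ join $x$ to each vertex of the opposite side. Projecting to $G$ gives (iii) for small enough $b$.
\qed

\section{Proof of Theorem~\ref{thm:regular}}

\subsection{Bounded order}

\begin{LEM}\label{lem:bounded}
For every even $n$ there is a constant $C$ such that the following holds. If $G$ is $k$-regular of order $n$, every nontrivial odd cut has at least $k+C$ edges, and the underlying simple graph of $G$ is not the Petersen graph, then $G$ has a 1-factorization.
\end{LEM}

\pf Regular graphs on two or four vertices have 1-factorizations, so let $n\ge6$. Take a sequence of counterexamples with $C\to\infty$. We may assume that the multiplicity of each pair is constant or tends to infinity. Let $H$ be the simple graph of the pairs of the second kind. By Theorem~\ref{thm:Edmonds}, we can remove $O(1)$ perfect matchings, one at a time, that together contain all edges on pairs outside $H$. Each removal lowers a cut by at most $n/2$. The remainder $G_1$ is a $k_1$-graph with underlying graph $H$. Its positive multiplicities tend to infinity, and so does the excess over $k_1$ of every nontrivial odd cut.

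The graph $H$ is connected, since otherwise a smallest component and one further vertex would give a nontrivial tight cut. Suppose that $H$ is not the Petersen graph. By Theorem~\ref{thm:Edmonds}, it satisfies the hypotheses of Theorem~\ref{thm:Lovasz}. Let $M$ range over the perfect matchings of $H$. There are finitely many integer vectors of the form $\sum\lambda_MM$ with $0\le\lambda_M<1$. So there is an integer $B\ge0$ such that each of them is an integer combination with all coefficients at least $-B$. Eventually $G_1-B\sum M$ is a $k_2$-graph for some $k_2$, and so equals $\sum\lambda_MM$ with $\lambda_M\ge0$. Then
$$
G_1=\sum(\lfloor\lambda_M\rfloor+B)M+\sum(\lambda_M-\lfloor\lambda_M\rfloor)M
$$
is a nonnegative integer combination of perfect matchings, a contradiction.

Now let $H$ be the Petersen graph, so that $G$ has edges on pairs outside $H$. Such a pair $uv$ has a common neighbor $w$ in $H$. The vertices at distance two from $w$ form a hexagon, so $H-u-v$ has two perfect matchings that differ on this hexagon. Remove the edges outside $H$ one at a time with such matchings. The two choices for the last one give remainders whose difference $z$ has exactly six nonzero entries, all $\pm1$.

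The six perfect matchings $M_1,\dots,M_6$ of $H$ are linearly independent. Each edge lies in exactly two of them, and any two share exactly one edge. So if $\sum\lambda_iM_i$ is an integer vector, the $\lambda_i$ are all integers or all halves of odd integers. Write $z=\sum\nu_iM_i$. Then $\sum\nu_i=0$ and $|\nu_i+\nu_j|\le1$ for $i\ne j$. If the $\nu_i$ were integers, their nonzero values would be one $1$ and one $-1$, and $z$ would have eight nonzero entries. Hence one of the two remainders has integer coefficients. These are nonnegative by Theorem~\ref{thm:Edmonds}, which is again a contradiction.
\qed

\subsection{Large order}

We prove a stronger statement than Theorem~\ref{thm:regular} requires, because the algorithm has to prescribe the colors of a few edges.

\begin{LEM}\label{lem:large}
For every $\rho\ge1$ there is a constant $C=C(\rho)$ such that the following holds. Let $G$ be a $\rho$-dense $k$-regular graph of even order $n\ge C$ in which every nontrivial odd cut has at least $k+C$ edges. Let $M_1,\dots,M_\ell$ be edge-disjoint perfect matchings, where $0\le\ell\le\rho$, and let $E_c\subseteq M_c$ with $|E_c|\le\rho$. Then there are sets $E_c'$ with $E_c\subseteq E'_c\subseteq M_c$ and $|E'_c|\le C$ that have the following property. For every $D\subseteq E(G)\setminus\bigcup_cE'_c$ of maximum degree at most $\rho$, there is a 1-factorization of $G$ whose $c$-th factor contains $E_c'$ and avoids $D$, for all $c\in[\ell]$.
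\end{LEM}

\pf Take a sequence of counterexamples with $C\to\infty$ and $\ell$ fixed. Add the ends of all edges of $E_1,\dots,E_\ell$ to the set $W$ in the definition of density, and apply Lemma~\ref{lem:partition}. Put $h=60q$ and $\gamma=1/(100q^2)$. Fix a multiple $g$ of $h$ with $h(3q+2)/g\le\gamma$.

\step{Step 1: Exceptional vertices and edge types.}
For each $u\in U\setminus W$ with at most $k/g$ edges to $W$, let
$$
a_j(u)=\max\{0,\lfloor g\,e(u,V_j)/k\rfloor-2\}\qquad(j\in[q]).
$$
Group these vertices into \emph{classes} according to the vector $(a_1,\dots,a_q)$. We may assume that the size of each class is bounded or tends to infinity. Discard the bounded classes. From each other class discard fewer than $g$ vertices so that its size is a multiple of $g$. Call the vertices of the remaining classes \emph{rows}, and let $U_0$ be the rest of $U$. Then $W\subseteq U_0$, and we may assume that $|U_0|$ is constant.

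A row has $o(k)$ edges to $U\setminus W$, so $g-3q-2\le\sum_ja_j\le g$. For each class choose $j_0$ with $a_{j_0}\ge g/(2q)$, and add the class to $V_{j_0^*}$. Denote the enlarged sets by $\hat V_1,\dots,\hat V_q$.

An edge with ends in $\hat V_i$ and $\hat V_j$ has \emph{type} $\tau=\{i,j\}$, where $i=j$ is allowed. Put $\be_\tau=\be_i+\be_j\in\mathbb Z^q$. The types $\{i,i^*\}$ are \emph{neutral}. We may assume that every other type is \emph{poor}, meaning that it has $O(k)$ edges, or \emph{rich}, meaning that its number of edges divided by $k$ tends to infinity. An edge is poor if it has a poor type or meets $U_0$.

Let $\Lambda_0\subseteq\mathbb Z^q$ be generated by the $\be_\tau$ with $\tau$ neutral, and let $\Lambda$ be generated by those with $\tau$ neutral or rich. A vector lies in $\Lambda_0$ exactly when its coordinate $i$ is even for $i=i^*$ and its coordinates $i$ and $i^*$ agree for $i\neq i^*$. For an edge set $F$, let $\bv(F)\in\mathbb Z^q$ count the ends of its edges in each $\hat V_i$. Let $\bn=(|\hat V_1|,\dots,|\hat V_q|)$.

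\step{Step 2: The sets $E_c'$.}
We have $k\bn=\bv(E(G))$, and there are $O(k)$ poor edges. So $\bn$ is at bounded distance from the real span of $\Lambda$, and the coset $\bn+\Lambda$ takes only finitely many values. The set of poor edges of $M_c$ has its vector $\bv$ in this coset. Keep the $O(1)$ edges of $M_c$ that meet $U_0$. The numbers of its other poor edges, counted by type, form a nonnegative solution of one of finitely many congruences modulo $\Lambda$. By Dickson's lemma, each of these has finitely many minimal nonnegative solutions. Hence there is a set $E_c'$ of $O(1)$ poor edges of $M_c$ that covers $U_0$ and satisfies
\begin{equation}\label{eq:cert}
\bv(E'_c)\in\bn+\Lambda .
\end{equation}
It contains $E_c$. Since $G$ is a counterexample, some set $D$ violates the conclusion for these sets. Note that $|D|=O(n)=O(k)$.

For a class with $R$ rows, choose $x_u\in\{\lfloor k/g\rfloor,\lceil k/g\rceil\}$ for each of its rows $u$ so that $\sum_ux_u=Rk/g$. We divide $E(G)$ into five kinds.
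\begin{itemize}
\item The \emph{fixed} edges are the poor edges and the edges of $D$. They form a set $F$ with $|F|=O(k)$.
\item The \emph{inner} edges are the edges outside $D$ between $V_i$ and $V_{i^*}$, for some $i$.
\item The \emph{main} edges are the edges outside $D$ from a row to $V_{j_0}$, where $j_0$ is the index chosen for its class.
\item For each row $u$ and each $j\ne j_0$, we choose $a_jx_u$ edges outside $D$ from $u$ to $V_j$ and call them \emph{planned}.
\item All other edges are \emph{loose}.
\end{itemize}
If $a_j>0$ and $j\ne j_0$, then at least $k/g$ edges from each row of the class to $V_j$ are loose. So planned edges have rich types, and the number $T_\tau$ of loose edges of a rich type $\tau$ satisfies $T_\tau/k\to\infty$. Also $T_\tau=o(kn)$. Every vertex outside $U_0$ meets at most $(3q+2)k/g\le\gamma k/h$ fixed or loose edges.

Let $\bp=\bv(\text{planned edges})/k$. A class has $a_jRk/g$ planned edges to $V_j$, so $\bp\in\Lambda$. Below, sums over $\tau$ run over the rich types. All edges not yet counted are neutral, so
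\begin{equation}\label{eq:total}
k(\bn-\bp)-\bv(F)-\sum_\tau T_\tau\be_\tau\in\Lambda_0 .
\end{equation}

In Steps 3 and 4 we partition $F$ into matchings $F_1,\dots,F_k$ of size $O(1)$, each covering $U_0$, with $F_c=E_c'$ for $c\le\ell$. We also find integers $y_{c\tau}=T_\tau/k+O(1)$ with $\sum_cy_{c\tau}=T_\tau$ and
\begin{equation}\label{eq:color}
\bn-\bp-\bv(F_c)-\sum_\tau y_{c\tau}\be_\tau\in\Lambda_0\qquad(c\in[k]).
\end{equation}

\step{Step 3: The first $\ell$ colors.}
For $c\le\ell$, the vector $\bn-\bp-\bv(E'_c)-\sum_\tau\lfloor T_\tau/k\rfloor\be_\tau$ lies in $\Lambda$ by~\eqref{eq:cert}. It is at bounded distance from the span of $\Lambda_0$ by~\eqref{eq:total}. So it lies in one of finitely many cosets of $\Lambda_0$ in $\Lambda$. Modulo $\Lambda_0$ it is therefore a combination of the rich $\be_\tau$ with bounded integer coefficients. This gives the $y_{c\tau}$ for $c\le\ell$.

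\step{Step 4: The other colors.}
Let $k'=k-\ell$ and $F'=F\setminus\bigcup_cE_c'$. For each rich $\tau$, choose an integer $z_\tau$ such that
$$
T'_\tau:=T_\tau-\sum_{c\le\ell}y_{c\tau}-k'z_\tau\in[2k,3k].
$$
Then $z_\tau=T_\tau/k+O(1)$. Put $\bn'=\bn-\bp-\sum_\tau z_\tau\be_\tau$. Subtracting~\eqref{eq:color} for $c\le\ell$ from~\eqref{eq:total} gives
\begin{equation}\label{eq:reduced}
k'\bn'-\bv(F')-\sum_\tau T'_\tau\be_\tau\in\Lambda_0 .
\end{equation}
We now build a $k'$-regular graph $G'$ of bounded order.

Call $X\subseteq V(G)$ \emph{basic} if it is the union of a subset of $U_0$ and some of the sets $\hat V_i\cup\hat V_{i^*}$, and no edge of rich type leaves $X$. There are $O(1)$ basic sets, and all edges leaving them are poor. Partition each $\hat V_i$ into \emph{bags} as follows. Start with singletons. Call a bag $B$ small if it contains at most $k/40$ ends of edges of $F$, and $e(B,X)\le d(X)/8$ for each basic $X$ disjoint from $\hat V_i$. Merge two small bags of the same $\hat V_i$ as long as possible. At the end there are $O(1)$ bags. Each contains at most $k/20$ ends of edges of $F$. Each bag $B\subseteq\hat V_i$ with $|B|>1$ has $e(B,X)\le d(X)/4$ for all basic $X$ disjoint from $\hat V_i$.

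Let $N$ be a sufficiently large constant. By~\eqref{eq:reduced}, the coordinates $i$ and $i^*$ of $\bn'$ differ by $O(1)$. So we can choose sets $V'_i$ of sizes $N+O(1)$, with error independent of $N$, whose vector of sizes lies in $\bn'+\Lambda_0$. In $V_i'$, name one vertex after each bag of $\hat V_i$, and name another vertex as its twin. The graph $G'$ has vertex set $U_0\cup V'_1\cup\dots\cup V'_q$ and the following edges.
\begin{itemize}
\item The edges of $F'$, with each end outside $U_0$ replaced by its bag. An edge inside a bag joins that bag to its twin.
\item For each rich $\tau=\{i,j\}$, a set of $T'_\tau$ \emph{new} edges between $V_i'$ and $V_j'$. They use only unnamed vertices, at most $k/20$ times each.
\item \emph{Filling} edges between $V_i'$ and $V'_{i^*}$, for each $i$. We first put $\lfloor0.9k/N\rfloor$ of them on every pair of distinct vertices from $V_i'\times V_{i^*}'$. Every vertex of $V_i'$ then falls short of degree $k'$ by between $0.03k$ and $0.11k$. These shortfalls are balanced by~\eqref{eq:reduced}, so further filling edges make all the degrees $k'$.
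\end{itemize}
Each vertex of $U_0$ also has degree $k'$. A basic set $X$ corresponds to a set $X'\subseteq V(G')$ with $d_{G'}(X')=d(X)-O(1)$. Every generator of $\Lambda$ has an even sum over the coordinates belonging to $X$, so $|X'|\equiv|X|\pmod2$. In particular, $G'$ has even order.

We claim that every nontrivial odd cut $\partial(Y)$ of $G'$ exceeds $k'$ by an amount tending to infinity. Assume that $d_{G'}(Y)<1.5k$. Splitting a set $V_i'\cup V'_{i^*}$ cuts at least $0.89k$ filling edges, and at least $1.7k$ if both parts have two or more vertices. So at most one vertex is separated from the rest of its set. No rich type runs across the cut, since it would contribute at least $2k-k/20$ edges. Hence, after complementing $Y$ if necessary, there is a basic $X$ such that $Y=X'$, or $Y=X'\cup\{v\}$ with $v\in V_i'\setminus X'$ for some $i$.

In the first case $\partial(X)$ is a nontrivial odd cut of $G$, so $d_{G'}(Y)\ge k+C-O(1)$. In the second case $X$ is nonempty and even, and
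$$
d_{G'}(Y)=k'+d_{G'}(X')-2e_{G'}(v,X').
$$
If $v$ is a bag $\{u\}$, this is at least $d(X\cup\{u\})-O(1)\ge k+C-O(1)$. Otherwise it is at least $k+d(X)/2-O(1)$, and $d(X)\ge d(X\cup\{u\})-k\ge C$ for any $u\in\hat V_i$. This proves the claim.

By Lemma~\ref{lem:bounded}, $G'$ has a 1-factorization, say with colors $\ell+1,\dots,k$. Let $F_c$ consist of the edges of $F'$ with color $c$. It is a matching of $G$ of size $O(1)$ that covers $U_0$. Let $y_{c\tau}$ be $z_\tau$ plus the number of new edges of type $\tau$ with color $c$. Then $\sum_{c\in[k]}y_{c\tau}=T_\tau$. All other edges of color $c$ in $G'$ are filling edges, so~\eqref{eq:color} holds.

\step{Step 5: Loose edges.}
Give color $c$ to $F_c$. Partition each class into \emph{clusters} of $h$ rows, and let every vertex of $V_1\cup\dots\cup V_q$ be a cluster by itself. A cluster meets at most $\gamma k$ fixed or loose edges. A color is \emph{free} for a loose edge if it appears on no edge meeting the clusters of its ends. At most $2\gamma k$ colors are not free for a given edge.

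Treat the rich types in nondecreasing order of $T_\tau$. We use each color $c$ on exactly $y_{c\tau}$ loose edges of type $\tau$. Suppose that a loose edge $f$ of the current type $\tau$ is uncolored, and let $c$ be a color used fewer than $y_{c\tau}$ times on this type. So far $c$ appears on at most $(q^2+o(1))T_\tau/k$ edges. Hence there are at most $3q^2\gamma T_\tau$ loose edges for which $c$ is not free. At most $3\gamma T_\tau$ loose edges of type $\tau$ carry a color that is not free for $f$. So there is a loose edge $f'$ of type $\tau$ for which $c$ is free, and which is uncolored or has a color free for $f$. Give $c$ to $f'$, and pass the old color of $f'$, if any, to $f$. Repeating this colors all loose edges of type $\tau$. Finally, color the neutral loose edges greedily with free colors. Both ends of each such edge are rows.

\step{Step 6: Planned and main edges.}
Fix a class with $R$ rows, and let $a=\sum_{j\ne j_0}a_j\le(1-\frac1{2q})g$. Call a cell $(u,c)$ \emph{blocked} if color $c$ already appears at the row $u$. Put $\beta=1/(20q)$. Each row has at most $\beta k$ blocked cells. By the choice of free colors, each color has at most $2R/h+O(1)\le\beta R$.

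We seek a set of unblocked cells with $ax_u$ cells in each row $u$ and $aR/g$ cells in each color. The weights $w(u,c)=ax_u/k$ have these sums, and their maximum is $w_0=(1+o(1))a/g$. For a blocked cell $(u,c)$, at least $Rk/2$ pairs $(u',c')$ have $(u,c')$, $(u',c)$ and $(u',c')$ all unblocked. Divide $w(u,c)$ equally among these pairs. For each of them, subtract its share at $(u,c)$ and $(u',c')$, and add it at $(u,c')$ and $(u',c)$. Do this for all blocked cells at once. The sums are unchanged, and the blocked cells get weight zero. Every other cell gains at most $4\beta w_0$ and loses at most $2\beta w_0$, so its weight stays in $[0,1]$. By the integrality of flows, the required set exists.

View this set as a bipartite graph between rows and colors. All its degrees are multiples of $a$. By K\"onig's theorem it splits into $a$ subgraphs, each with degree $x_u$ at row $u$ and degree $R/g$ at every color. Allot $a_j$ of these subgraphs to each $j\ne j_0$. Each row $u$ thus receives disjoint sets $C_{uj}$ of $a_jx_u$ colors, and each color lies in $C_{uj}$ for exactly $a_jR/g$ rows. Let $C_{uj_0}$ consist of the remaining colors missing at $u$.

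For every row $u$ and every $j$, the number of uncolored edges from $u$ to $V_j$ equals $|C_{uj}|$, and is zero or $\Omega(k)$. We color these edges bijectively with $C_{uj}$, one pair $(u,j)$ at a time. At all times each vertex of $V_j$ sees $o(k)$ colors, by Lemma~\ref{lem:partition}(ii). Each color appears at $O(1)+2\sum_\tau y_{c\tau}+2|U|=o(n)$ vertices, and $u$ has $o(k)$ edges to those in $V_j$. So each edge is incompatible with $o(k)$ colors, and each color with $o(k)$ edges. Hall's theorem gives the bijection.

\step{Step 7: Inner edges.}
Every color now covers $U$, and only the inner edges are uncolored. The planned edges of each color contribute exactly $\bp$. So by~\eqref{eq:color}, the numbers of vertices of $V_1,\dots,V_q$ at which a given color is missing form a vector in $\Lambda_0$. Thus the sets of missing colors form a palette system for each block of inner edges. Deleting $D$ from a block destroys only $O(n^{L-2})$ strong walks between any two vertices, so the blocks are $(b/2,L,k)$-thick. Lemma~\ref{lem:palette} completes the coloring. For $c\le\ell$, the fixed edges of color $c$ are exactly those of $E_c'$. This contradicts the choice of $D$.
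\qed

\medskip
Lemma~\ref{lem:large} with $\ell=0$ and Lemma~\ref{lem:bounded} together give the following, which contains Theorem~\ref{thm:regular}.

\begin{THM}\label{thm:dense}
For every $\rho$ there is a constant $C$ such that the following holds. If $G$ is a $\rho$-dense $k$-regular graph of even order, every nontrivial odd cut has at least $k+C$ edges, and the underlying simple graph is not the Petersen graph, then $G$ has a 1-factorization.
\end{THM}

\section{Proof of Theorems~\ref{thm:near} and~\ref{thm:algorithm}}

\subsection{A regular supergraph}

Let $G$ have order $n$, with $\Delta(G)\le k$ and $\ve\mu(G)n\le k$. We assume that $G$ has an edge, that $\ve\le1$, and that $k$ is large in terms of $\ve$. Take $\eta\le1/100$ and $m_0\ge1000/\eta$ as in Lemma~\ref{lem:palette} for $b=1/2$ and $L=3$. Let $m$ be an odd integer with $\max\{m_0,\ve n/2\}\le m\le\max\{m_0,\ve n/2\}+2$. Then $m\le k$. Partition $V(G)$ into $O(1)$ \emph{batches} of at most $\eta m/2$ vertices, where constants may depend on $\ve$.

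Take $G$ and a disjoint copy of it, writing $v'$ for the copy of $v$. For each batch $\{v_1,v_2,\dots\}$, add a \emph{gadget} with new vertices $z_a,z_a'$ ($a\in\mathbb Z_m$). For $i\in\mathbb Z_m$ and $0\le t<k$, it has an edge $(i,t)$ joining $z_{t+i}$ to $z'_{t-i}$. Since $m$ is odd, this is a $k$-regular bipartite graph with all multiplicities in $\{\lfloor k/m\rfloor,\lceil k/m\rceil\}$. Now, for each $v_i$ in the batch and each $t<k-d(v_i)$, replace the edge $(i,t)$ by the two edges $v_iz_{t+i}$ and $v'_iz'_{t-i}$, both labeled $t$. The labels at any one vertex are distinct. At each gadget vertex, at most $\eta m/2$ pairs and at most $\eta k$ edges are affected.

The resulting graph $G^+$ is $k$-regular of even order $O(m)$, and $\mu(G^+)\le\max\{\mu(G),2k/m\}=O(k/m)$.

\begin{LEM}\label{lem:embed}
$G^+$ has a 1-factorization if and only if $\chi'(G)\le k$.
\end{LEM}

\pf One direction is clear. For the other, give both copies of $G$ the same edge $k$-coloring. By Theorem~\ref{thm:Galvin}, the labeled edges can be properly colored so that those at $v$ and at $v'$ receive the colors missing at $v$. In each gadget, a color then appears at equally many vertices on the two sides, and at no more than $\eta m$ in total. What remains of the gadget is $(1/2,3,k)$-thick, with minimum degree at least $(1-\eta)k$. Lemma~\ref{lem:palette} completes the coloring.
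\qed

\subsection{Proof of Theorem~\ref{thm:near}}

\pf We may assume that $n\ge3$, so $k\ge C$, and we take $C$ large. Form batches of at most $\eta m/2-4$ vertices and order them. For each two consecutive batches, add two new \emph{link} pairs $xy$, each joined by $\lfloor k/2\rfloor$ edges, and put $x$ in the first batch and $y$ in the second. Construct $G^+$ from this larger graph. Placing the link vertices in $W$ shows that $G^+$ is $\rho$-dense, with $\rho$ depending only on $\ve$. By Theorem~\ref{thm:dense}, it suffices to show that every nontrivial odd cut of $G^+$ has at least $k+C/2-6$ edges.

Let $\partial(Y)$ be such a cut, with fewer than $1.5k$ edges. Suppose that it separates $j$ vertices of a gadget from the rest of that gadget, where $1\le j\le m$. Within the gadget it then cuts at least $0.99k$ edges if $j=1$, and at least $0.99jk-k/10\ge1.8k$ edges if $2\le j\le10$. If $j\ge10$, it cuts at least $(1-\eta)jm/2$ unaffected pairs, and so at least $2k$ edges. Hence at most one gadget vertex in all is separated from its gadget. Consecutive gadgets lie on the same side, because otherwise their four link pairs (two in each copy) contribute at least $4(\lfloor k/2\rfloor-2k/m)>1.5k$ edges. So we may assume that $Y=X$ or $Y=X\cup\{z\}$, where $X$ contains no gadget vertex and $z$ is a gadget vertex.

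Here $d(X)=k|X|-2e(X)$, which is additive over the two copies of $G$ and the link pairs. Within one copy of $G$, it is $k$ on singletons and at least $k+2C$ on larger odd sets. By adding or deleting a vertex, we see that it is at least $2C$ on nonempty even sets. It is at least $k$ on each nonempty subset of a link pair. It follows that $d(X)\ge k+C$ if $|X|\ge3$ is odd, and $d(X)\ge C$ if $|X|\ge2$ is even. This settles the case $Y=X$.

A vertex with $p\ge4$ labeled edges sends at most $\lceil p/m\rceil\le p/4$ of them to $z$. All other vertices together send at most three edges to $z$, as the labels at $z$ are distinct. Thus $e(z,X)\le d(X)/4+3$, and
$$
d(X\cup\{z\})=k+d(X)-2e(z,X)\ge k+C/2-6. \eqno\qed
$$

\subsection{Proof of Theorem~\ref{thm:algorithm}}

\pf It suffices to decide whether $\chi'(G)\le k$ for each $k$ with $\Delta(G)\le k\le2\Delta(G)$. If $k$ is bounded in terms of $\ve$, then so is the size of $G$. So let $k$ be large. By Lemma~\ref{lem:embed}, we may replace $G$ by $G^+$. Thus we assume that $G$ is $k$-regular of even order $n$ with $\mu(G)\le\rho k/n$, where $\rho$ depends only on $\ve$.

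We solve a more general problem recursively. An \emph{$s$-instance} consists of an $s$-dense $k$-regular graph $H$ of even order and disjoint edge sets $E_1,\dots,E_\ell$, where $\ell\le s$ and $|E_c|\le s$. It is \emph{positive} if $H$ has a 1-factorization whose $c$-th factor contains $E_c$ for all $c\in[\ell]$. We start with the $\rho$-instance $G$ with $\ell=0$. Let $C=C(s)$ be as in Lemma~\ref{lem:large}.

If $|V(H)|<C$, the underlying simple graph has boundedly many perfect matchings. We try all ways of assigning them multiplicities at most $k$, together with all choices for the first $\ell$ factors. Otherwise we find a minimum nontrivial odd cut $\partial(X)$. For this we fix three vertices on each side in all ways, and minimize the cut function over odd sets, which takes polynomial time~\cite[Section 10.4]{GLS}. Write $d(X)=k+2t$. If $t<0$, the instance is negative.

\step{Case 1: $2t\ge C$.}
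Try all disjoint sets $E_c'\supseteq E_c$ of at most $C$ edges each. For $c=1,\dots,\ell$ in turn, search for a perfect matching that contains $E_c'$ and avoids both the matchings already found and the other sets $E'_{c'}$. Accept if all $\ell$ searches succeed for some choice of the sets.

If we accept, the instance is positive by Lemma~\ref{lem:large} with $D=\emptyset$. Conversely, suppose that it is positive, and let $E_1',\dots,E_\ell'$ be the sets that Lemma~\ref{lem:large} provides. At each stage let $D$ consist of the edges of the matchings found so far that are not in $\bigcup_cE_c'$. The lemma shows that the next search succeeds.

\step{Case 2: $0\le2t<C$.}
In a 1-factorization, every factor has an odd number of edges in $\partial(X)$, and at most $t$ factors have more than one. So we try all $\ell'$ with $\ell\le\ell'\le\ell+t$, putting $E_c=\emptyset$ for $c>\ell$. We also try all disjoint matchings $B_1,\dots,B_{\ell'}\subseteq\partial(X)$ of odd size with
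$$
E_c\cap\partial(X)\subseteq B_c\qquad\text{and}\qquad\sum_c(|B_c|-1)=2t .
$$
There are polynomially many choices. For each one, select an edge $f_c\in B_c$ and form an instance $H_X$ as follows. Contract $\overline X$ to a vertex. Delete the edges of $B_c\setminus\{f_c\}$, and join their ends in $X$ in pairs by new edges. Prescribe color $c$ for these new edges, for $f_c$, and for the edges of $E_c$ inside $X$. Define $H_{\overline X}$ symmetrically. Both graphs are $k$-regular. Adding the contracted vertex and the ends of the new edges to $W$ shows that both are $(s+C+1)$-instances.

If $H$ has a solution whose $c$-th factor meets $\partial(X)$ in $B_c$ for all $c\le\ell'$, then both new instances are positive. Conversely, take solutions of both. In each, the $k-\ell'$ edges of $\partial(X)\setminus\bigcup_cB_c$ receive the colors above $\ell'$ bijectively. After renaming these colors, the two solutions combine into one for $H$. So $H$ is positive exactly when, for some choice, both new instances are.

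\smallskip
It remains to bound the depth of the recursion in terms of $\rho$. The depth is at most $n$, so assume that $n>24\rho$. The cuts chosen along a branch correspond to distinct nontrivial odd cuts of $G$, no two of which cross. Their sides that avoid a fixed vertex form a laminar family $\mathcal L$. The cuts chosen at the first $j$ levels have at most $k+K_j$ edges in $G$, where $K_j$ depends only on $j$ and $\rho$. As $k$ is large, it suffices to bound $|\mathcal L|$ when all its members have $d(S)\le2k$.

Every set satisfies $d(S)\ge|S|(k-\rho k|S|/n)$. So a set with $d(S)\le4k$ has at most $8$ or more than $n/(2\rho)$ vertices. Every member of $\mathcal L$ has more than $n/(2\rho)$ vertices, since a set of size between $3$ and $8$ has $d(S)>2k$. Hence $\mathcal L$ has at most $2\rho$ minimal members. Two members that are five steps apart in a chain differ by a set $S$ with $|S|\ge10$ and $d(S)\le4k$. So chains have at most $10\rho+5$ members, and $|\mathcal L|\le2\rho(10\rho+5)$. The depth, and with it the parameter $s$, is bounded, and the running time is polynomial.
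\qed

\section{Proof of Theorem~\ref{thm:all-orders}}

\subsection{Proof of part (a)}

\pf Take a sequence of counterexamples with $k\to\infty$. Let $s=2\lceil n/4\rceil-1$, so that $n\in\{2s,2s+2\}$ and $k\ge rs$. Then $G$ is $4$-dense. Every odd cut has a side $Y$ with $|Y|\le s$, and
\begin{equation}\label{eq:small}
d(Y)\ge|Y|\big(k-r(|Y|-1)\big)\ge k|Y|(s+1-|Y|)/s\ge k .
\end{equation}
So $G$ is a $k$-graph.

It is known (see~\cite{PT97}) that every $k$-graph on at most eight vertices has a 1-factorization. Indeed, if there is a nontrivial tight cut, we contract it and use induction. Otherwise deleting any perfect matching leaves a $(k-1)$-graph, since a matching has at most three edges in each odd cut. Hence $s\ge5$, and~\eqref{eq:small} gives $d(Y)\ge1.8k$ for $3\le|Y|\le s-2$.

Put $\mis(Y)=r\binom{|Y|}{2}-e(Y)$. If $|Y|=s$, then
\begin{equation}\label{eq:mis}
d(Y)=k+(s-1)(k-rs)+2\mis(Y).
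\end{equation}
As $k>3r$, the underlying graph is not the Petersen graph. By Theorem~\ref{thm:dense}, we may assume that some $s$-set $X$ has $d(X)=k+2t$ with $t$ constant. Let $\mathcal Y$ be the family of $s$-sets $Y$ with $d(Y)\le k+15t$. By~\eqref{eq:mis}, $(s-1)(k-rs)=O(1)$, and each $Y\in\mathcal Y$ has $\mis(Y)=O(1)$. Counting degrees gives $\mis(\overline Y)\le r(s+1)+O(1)$.

Let $Y\in\mathcal Y$, and suppose that a set $Z$ differs in $j$ vertices from the nearest of $\emptyset$, $Y$, $\overline Y$ and $V(G)$. Then $d(Z)\ge jrs/2-\mis(Y)-\mis(\overline Y)\ge jk/3-2k$. Hence
\begin{equation}\label{eq:damage}
|M\cap\partial(Z)|\le j+3\le3d(Z)/k+9\quad\text{for each matching $M$ with $|M\cap\partial(Y)|\le3$.}
\end{equation}
In particular, deleting $O(1)$ such matchings lowers $d(Z)$ by $O(1+d(Z)/k)$.

We will delete perfect matchings that have exactly three edges in $\partial(X)$ and at most three in $\partial(Y)$ for each $Y\in\mathcal Y$. We stop when some nontrivial cut becomes tight, which takes at most $t$ steps. By~\eqref{eq:damage}, the nontrivial odd cuts with no side in $\mathcal Y$ keep more than $k$ edges. So the current graph $G_1$ is always a $k_1$-graph. We must show that a suitable matching exists whenever $G_1$ has no nontrivial tight cut.

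We may assume that $r\to\infty$, or that $r$ is bounded and $s\to\infty$. In either case, $G_1[Z]$ has a perfect matching if $Z$ is a member of $\mathcal Y$ minus three vertices. The same holds if $Z$ is obtained by deleting two vertices from an $(s+1)$-set $Q$ with $\mis(Q)\le r+O(1)$. This follows from Dirac's theorem when $r$ is bounded. When $r\to\infty$, all pairs of $Z$ are adjacent in the first situation, and all but at most one in the second.

\step{Case 1: Two distinct sets $Y,Y'\in\mathcal Y$ intersect.}
Let $i=|Y\cap Y'|$. If $i=1$, the common vertex has degree at least $2r(s-1)-O(1)>k$. If $2\le i\le s-2$, then $d(Y)\ge2r(s-2)-O(1)>1.1k$. So $Q=Y\cup Y'$ has $s+1$ vertices and $\mis(Q)\le r+O(1)$. Thus
$$
d(Q)=(s+1)(k-rs)+2\mis(Q)\le2r+O(1).
$$
If $n=2s$, then $d(Q)\ge2r(s-1)$, which is impossible. So $|\overline Q|=s+1$ and $\mis(\overline Q)=\mis(Q)$. Each member of $\mathcal Y$ lies in $Q$ or in $\overline Q$, since otherwise $d(Q)\ge r(s-1)-O(1)$. By symmetry, let $X=Q\setminus\{a\}$.

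Deleting a vertex from $Q$ or $\overline Q$ never gives a tight cut of $G_1$. So every vertex meets fewer than half of the edges of $\partial_{G_1}(Q)$. The edges of this cut that avoid $a$ are therefore not covered by one vertex, and two of them are disjoint. Extend these two by perfect matchings of the rest of $Q$ and the rest of $\overline Q$. This gives the required matching.

\step{Case 2: The members of $\mathcal Y$ are pairwise disjoint.}
By Theorem~\ref{thm:Edmonds}, $G_1$ has a perfect matching $M$ with at least three edges in $\partial(X)$, and another with exactly one. Restrict both to $\overline X$. Augmenting the first along paths of their symmetric difference, we obtain a matching of $G_1[\overline X]$ that misses exactly three vertices, all of them ends of edges of $M\cap\partial(X)$. Add these three edges of $M$ and complete the matching inside $X$.

The result is as required, unless $\mathcal Y=\{X,X'\}$, $V(G)=X\cup X'\cup\{a,b\}$, and it has five edges in $\partial(X')$. In that case three of the five come from $X$, and the others from $a$ and $b$. In $G_1$ we have $e(\{a,b\},X)\ge2k_1-2r-d(X')>0$, so say $ax$ is an edge with $x\in X$. Take $ax$, the matching edge at $b$, and two of the three edges between $X$ and $X'$ that avoid $x$. Complete inside $X$ and inside $X'$. This gives the required matching.

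\smallskip
So we reach a $k_1$-graph $G_1$ in which $\partial(Y)$ is tight for some $Y\in\mathcal Y$. It remains to factorize the two contractions. Both are $4$-dense. Neither has the Petersen graph as its underlying graph: at order ten we have $r\to\infty$, and the nine uncontracted vertices span at least $28$ adjacent pairs.

Consider a contraction that keeps $s$ original vertices. By~\eqref{eq:small} and~\eqref{eq:damage}, all its nontrivial odd cuts have at least $1.7k$ edges. So Theorem~\ref{thm:dense} applies.

In a contraction that keeps $s+2$ original vertices, each nontrivial odd cut has at least $1.7k$ edges or has a side with three vertices. By Theorem~\ref{thm:dense}, we may assume that one of the latter cuts has $k_1+O(1)$ edges. Delete perfect matchings that meet it in three edges until some nontrivial cut becomes tight. This takes $O(1)$ steps. All odd cuts stay large enough, by~\eqref{eq:damage} and because a side with three vertices meets a matching at most three times. The two contractions along the tight cut are a graph on four vertices and a graph that keeps $s$ original vertices. Both have 1-factorizations as before. Hence so does $G$, a contradiction.
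\qed

\subsection{Proof of part (b)}

\pf Let $k=\lceil\chi_f'(G)\rceil$, which is large and at least $r(n/2+1)$. Put $f(X)=k|X|-2e(X)$. We first show that
\begin{equation}\label{eq:f}
f(X)\ge1.5k\qquad\text{for all odd $X$ with $3\le|X|\le n-3$.}
\end{equation}
Here $n\ge6$, and $f(X)\ge|X|(k-r(|X|-1))$. If $k\ge r(|X|+1)$, this is at least $2k|X|/(|X|+1)\ge1.5k$. Otherwise $y=n-|X|$ satisfies $3\le y\le n/2$ and $k<r(n-y+1)$. Then
$$
f(X)\ge d(X)\ge ry(n/2+2-y)\ge1.5r(n-y+1)>1.5k .
$$
The third inequality holds at $y=3$ and at $y=n/2$, and hence between them by concavity. This proves~\eqref{eq:f}.

Let $C$ be the constant of Theorem~\ref{thm:near} for $\ve=1/2$. Let $v$ be a vertex of minimum degree, and write $e(V(G)\setminus\{v\})=k(n-2)/2-t$, so that $t\ge0$. If $t\ge C$, then~\eqref{eq:f} and Theorem~\ref{thm:near} give $\chi'(G)\le k$.

Suppose that $t<C$. We have $\sum_{u\ne v}(k-d(u))=k-d(v)+2t$, and $k-d(v)$ is the largest deficiency. So there is a graph on $V(G)$ with degrees $k-d(u)$, and exactly $t$ of its edges avoid $v$. Adding it to $G$ gives a $k$-regular graph. Placing $v$ and the ends of those $t$ edges in $W$ shows that this graph is $(2C+2)$-dense. Apply~\eqref{eq:f} to the side of a nontrivial odd cut that avoids $v$. It shows that the cut has at least $1.5k-2C$ edges. Every vertex has more than $n/2$ neighbors, so the underlying graph is not the Petersen graph. Theorem~\ref{thm:dense} now gives $\chi'(G)\le k$.
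\qed

\end{document}
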